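\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Weakly Coupled Emergent Electroweak Symmetry Breaking with Composite $W$, $Z$ and Higgs Bosons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct warped models in which the $W$, $Z$ and Higgs bosons are composite, there is no elementary $SU(2)$ gauge field, and electroweak symmetry is broken only on the UV brane. Unlike the emergent model of Cui, Gherghetta and Wells, they are weakly coupled, contain a Standard-Model-like Higgs boson, and agree at tree level with precision data on and off the $Z$ pole. We show that the original model has $\rho=1+g_{Y5}^2/g_{L5}^2$ for any warp factor, brane kinetic terms and fermion profiles, so that $\rho\simeq2$ at its benchmark. For a general IR sector we derive an optimal lower bound on the product $\hat T\hat Y$, which puts the compositeness scale above about 11 TeV. A vector triplet and a singlet scalar on the IR brane give a viable model at 25 TeV. Its longitudinal $WW$ amplitude is found in closed form and stays perturbative to at least 45 TeV, compared with 1.3 TeV in the original model. A second realization, with an IR scale of 4 TeV, needs neither scalar fields nor gauge brane kinetic terms.
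\end{abstract}

\section{Introduction}

The LHC has found a 125 GeV scalar whose coupling to the $W$ and $Z$ agrees with the Standard Model (SM) to about 3\%~\cite{ATLAS}. This fixes the low-energy description of electroweak symmetry breaking (EWSB), but it does not tell us whether the weak gauge fields are elementary. They could be bound states that mix with an elementary photon, much as the $\rho$ meson does~\cite{HS}. The weak gauge group would then be a hidden local symmetry~\cite{Bando}.

Calculable examples are scarce. In supersymmetric theories the $W$ can be a magnetic gauge boson, but estimates of its coupling favor partial compositeness, unless the strong scale is very high or there are many extra doublets~\cite{CST}. Cui, Gherghetta and Wells (CGW)~\cite{CGW} proposed a holographic alternative, called emergent EWSB. A bulk $SU(2)\times U(1)$ is broken to electromagnetism on the UV brane alone, and large brane kinetic terms make the first Kaluza--Klein (KK) modes light. They obtained $S\simeq0.1$ and $T\simeq0.05$ at an IR scale of 1.8 TeV, attributed the small $T$ to a custodial symmetry, and suggested that form factors unitarize $WW$ scattering. Fermion masses were added in~\cite{CGS}. Neutral KK exchange, the full $WW$ amplitude and the structure of the IR brane were left open. The model has no Higgs boson, and we know of no later version that includes one.

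In this paper we answer these questions and construct emergent models that pass current electroweak and Higgs-coupling tests. Neutral KK exchange turns out to exclude the original model. Removing it requires a high compositeness scale, for which we find an optimal bound. In the original model the bulk coupling grows with that scale, so no adjustment of parameters helps. We avoid this growth by giving the IR brane an internal structure that respects the full bulk symmetry. The same structure supplies the Higgs boson, as a singlet of that symmetry.

Several ingredients are known. The treatment of gauge fields as a chain of springs, and the oblique parameters of such chains, come from the Higgsless literature~\cite{Georgi,BPR,Chiv}. Ref.~\cite{Chiv} includes chains with extra $U(1)$ factors and $\rho>1$. Higgs fields have been combined with Higgsless chains in~\cite{links}, and Goldstone amplitudes in warped space were studied in~\cite{FPR}. Our second model attaches the $SO(5)$ sector of~\cite{ACP} to an intermediate brane, a device used with a different symmetry pattern in~\cite{ADHS}. Isoscalar vectors are an old concern for composite $W$ bosons~\cite{iso}, as is KK exchange between IR-localized fermions~\cite{DHR}. The new results are the consistent emergent models, the exclusion of the original one, and the bounds (\ref{bound}) and (\ref{general}).

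Section 2 defines the models. Section 3 contains the precision analysis and the bound on the compositeness scale. We compute $WW$ scattering in Section 4 and discuss collider tests in Section 5. Appendix A evaluates a KK sum, and Appendix B gives a bound that does not use holography. As in~\cite{CGW}, we work at tree level and omit higher-dimension operators.

\section{Emergent EWSB at Weak Coupling}

\subsection{The 5D model}
\label{model}

We take the metric $ds^2=(kz)^{-2}(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2)$ on $z_{UV}\le z\le z_{IR}$, with $1/z_{UV}=k=2.4\times10^{18}$ GeV. We write $L=\log(z_{IR}/z_{UV})$ and drop terms of order $z_{UV}^2/z_{IR}^2$. With the couplings absorbed into the $SU(2)\times U(1)$ fields $A^a_M$ and $B_M$, and indices contracted with the flat metric,
\begin{equation}
S_{\rm bulk}=-\frac14\int d^4x\,dz\left[p_L(F^a_{MN})^2+p_Y(B_{MN})^2\right],\qquad
p_{L,Y}=\frac1{\gamma_{L,Y}\,z}.
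\end{equation}
Here $\gamma_L=g_{L5}^2k$ and $\gamma_Y=g_{Y5}^2k$. The bulk loop expansion is in $\gamma/16\pi^2$. On the UV brane we impose the CGW conditions
\begin{equation}
A^{1,2}_\mu=0,\qquad A^3_\mu=B_\mu,
\label{UV}
\end{equation}
and allow a kinetic term $-\frac14c_QB_{\mu\nu}^2$.

The IR brane carries a vector triplet $V^a_\mu$ and a real singlet $\phi$. Since $V$ transforms homogeneously, $W_\mu\equiv A_\mu(z_{IR})+V_\mu$ transforms as a gauge field. The brane Lagrangian is
\begin{equation}
{\cal L}_{IR}=-\frac{(W^a_{\mu\nu})^2}{4g_0^2}-\frac{c_Y}4B_{\mu\nu}^2-\frac12(\partial\phi)^2-\frac{\phi^2}8(V^a_\mu)^2-\frac\lambda4(\phi^2-u^2)^2 .
\label{IR}
\end{equation}
We take $c_Q,c_Y\ge0$. The SM fermions live on this brane and couple to $W$ and $B$. The vacuum $\phi=u$ preserves $SU(2)\times U(1)$, so (\ref{UV}) is the only source of EWSB. The Higgs boson is $h=\phi-u$, and $\lambda$ is fixed by $m_h^2=2\lambda u^2$.

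The interactions in (\ref{IR}) are of renormalizable form. To see this, let $W$ gauge its own group $SU(2)_h$, and introduce the bidoublet $\Phi=\phi\,U$ with $U\in SU(2)$. The third and fourth terms are then $-\frac14{\rm tr}|D\Phi|^2$ in the gauge $U=1$. The CGW model is the limit $u\to\infty$, where $V=0$ and their brane coefficients are $\zeta_L=g_{L5}^2/g_0^2$ and $\zeta_Y=g_{Y5}^2c_Y$.

\subsubsection{Gauge boson masses and the Higgs coupling}

Define a length $dr=|dz|/p$ and a weight $d\mu=p\,|dz|$. The mass term for $V$ acts as a weightless segment of length $4/u^2$. The neutral fields then form one chain. It starts at $W^3$, crosses the brane segment, follows $A^3$ to the UV brane, and follows $B$ back to the IR brane. The three lengths are
\begin{equation}
R_H=\frac4{u^2},\qquad R_L=\frac{\gamma_Lz_{IR}^2}2,\qquad R_Y=\frac{\gamma_Yz_{IR}^2}2 .
\end{equation}
We set $R_c=R_H+R_L$ and $R=R_c+R_Y$. The brane kinetic terms add point weights $1/g_0^2$, $c_Q$ and $c_Y$ at $r=0$, $R_c$ and $R$. The charged chain stops at $r=R_c$ with a Dirichlet condition. For a transverse mode with profile $\psi$ and Euclidean momentum $Q$, the quadratic Lagrangian is $-\frac12E_Q$, where
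\begin{equation}
E_Q=E_0+Q^2E_1=\int\Big(\frac{d\psi}{dr}\Big)^2dr+Q^2\int\psi^2d\mu .
\label{E}
\end{equation}

At $Q=0$ the profiles are linear in $r$. A unit charged source at $r=0$ gives $\psi(0)=R_c$, so the Fermi constant fixes
\begin{equation}
\frac4{v^2}=R_H+R_L,\qquad
\xi\equiv\frac{R_L}{R_c}=\frac{\gamma_Lv^2z_{IR}^2}8,\qquad v^2=(1-\xi)u^2,
\label{v}
\end{equation}
with $v=246$ GeV. The CGW model has $\xi=1$. This forces $\gamma_L\simeq430$ at $z_{IR}^{-1}=1.8$ TeV, and larger values at higher scales. For finite $u$, the bulk coupling and the IR scale are independent.

The charged modes have bulk profile $zJ_1(mz)$. Matching to the brane gives
\begin{equation}
\frac{g_0^2}{m^2}=R_H+R_L\,\frac{2J_1(mz_{IR})}{mz_{IR}\,J_0(mz_{IR})}.
\end{equation}
The lowest root is $m_W\simeq g_0v/2$. For small $\xi$ the next is at $2.40/z_{IR}$. The photon is the constant neutral profile, with
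\begin{equation}
\frac1{e^2}=\frac1{g_0^2}+C+c_Y,\qquad C\equiv\frac L{\gamma_L}+c_Q+\frac L{\gamma_Y}.
\label{e}
\end{equation}
When $R_L,R_Y\ll R_H$, the next neutral mode is nearly constant in the bulk. It is the $Z$, with $m_Z^2\simeq(g^2+g'^2)v^2/4$, $g\simeq g_0$ and $1/g'^2\simeq C+c_Y$.

Replacing $u$ by $u+h$ in (\ref{v}) gives the zero-momentum $hWW$ coupling in SM units,
\begin{equation}
\kappa_V=\frac{dv}{du}=(1-\xi)^{3/2}.
\label{kappa}
\end{equation}
The singlet therefore couples like the SM Higgs boson whenever $\xi$ is small.

\subsubsection{Fermion masses}

Isospin-violating masses must be transmitted from the UV brane. For an up-type quark we add two massless bulk fermions, a doublet $\Psi$ of hypercharge $1/6$ and a singlet ${\cal U}$ of hypercharge $2/3$. The other fermions are treated in the same way. After the rescaling by $(kz)^{-2}$, both fields obey the flat Dirac equation.

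On the UV brane we set $\Psi_L={\cal U}_L$ and $\Psi_R=-{\cal U}_R$ for the upper component of $\Psi$, which is the boundary mass of~\cite{CGS} at unit strength. The lower component has $\Psi_R=0$. On the IR brane we add $a\phi\,\bar q_L\Psi_R+b\,\bar{\cal U}_Lu_R+{\rm h.c.}$ Up to signs, these terms impose $\Psi_L=a\phi\,q_L$ and ${\cal U}_R=b\,u_R$ there. The bulk fields have no zero modes of their own, so the chiral spectrum is that of the SM. Boundary anomalies are cancelled by Chern--Simons terms as usual.

The two joined fields form one fermion on $0\le y\le2z_{IR}$. The brane fields act as end-point kinetic terms $\eta_L=1/(au)^2$ and $\eta_R=1/b^2$. The left- and right-handed profiles are $\cos(my+\varphi)$ and $\sin(my+\varphi)$, with $\tan\varphi=m\eta_L$ and $\cot(2mz_{IR}+\varphi)=m\eta_R$. For $\eta_L\gg z_{IR}$ the lowest solution is
\begin{equation}
m_f=\frac{a\,u}{\sqrt{\eta_R+2z_{IR}}}\left[1+{\cal O}\Big(\frac{z_{IR}}{\eta_L}\Big)\right].
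\end{equation}
It is linear in $u$, so the Higgs coupling to fermions is $\kappa_F\simeq v/u=\sqrt{1-\xi}$.

A fraction $2z_{IR}/\eta_L$ of the left-handed fermion lies in the bulk, and this sets its non-universal gauge couplings. For the top quark we take $\eta_R\to0$, which needs only $a^2\simeq z_{IR}$ and gives the fraction $4m_t^2z_{IR}^2$. For the other fermions we take $\eta_L=\eta_R\simeq1/m_f$, which gives $2m_fz_{IR}$ for both chiralities. At $z_{IR}^{-1}\ge25$ TeV these are a few times $10^{-4}$ at most, and below $10^{-5}$ for the electron and muon. The minimal model of~\cite{CGS} had top-coupling deviations of 10--20\%.

\subsection{A model without scalars or brane kinetic terms}
\label{so5}

The brane structure can also be made out of bulk gauge fields. We end the region above at a junction $z_0\ll z_{IR}$ and continue the space to $z_{IR}$ with gauge group $SO(5)\times U(1)$, keeping the couplings $\gamma_L$ and $\gamma_Y$. Write $SO(4)=SU(2)_h\times SU(2)$. The $SU(2)\times U(1)$ fields pass through the junction. The $SU(2)_h$ fields end there with Neumann conditions, and their value at $z_0$ is $W$. The coset fields vanish at both $z_0$ and $z_{IR}$, and all other fields are Neumann at $z_{IR}$. The light fermions couple to $W$ and $B$ at $z_0$.

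As in~\cite{ACP}, the coset components of $A_z$ define a Wilson-line angle $\theta$. Its canonical field is $f\theta$, with $f^2=4/(\gamma_Lz_{IR}^2)$. Gauging $\theta$ away rotates the IR boundary conditions. In the static solution, $(W+A)/\sqrt2$ is constant. The combination $(W-A)/\sqrt2$ has a component $\cos\theta$ that is constant and a component $\sin\theta$ that falls as $1-z^2/z_{IR}^2$. The slice therefore contributes
\begin{equation}
E_0=\tfrac14f^2\sin^2\!\theta\,(W-A)^2 .
\end{equation}
This is the brane segment with $u=f\sin\theta$. The diagonal $SU(2)$ is unbroken for every $\theta$, and (\ref{UV}) is again the only source of EWSB.

Equation (\ref{v}) holds with $R_L$ evaluated at $z_0$, and $\kappa_V=(1-\xi)^{3/2}\cos\theta$. For small $\theta$ the gauge couplings follow from the geometry,
\begin{equation}
\frac1{g^2}\simeq\frac\ell{\gamma_L},\qquad
\frac1{g'^2}\simeq\frac L{\gamma_L}+\frac L{\gamma_Y},\qquad \ell=\log\frac{z_{IR}}{z_0}.
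\end{equation}
The potential for $\theta$ is finite and depends on the top sector. The $SO(5)$ spinors of~\cite{ACP} can be used, with their $SU(2)_h$ doublets ending at $z_0$ and their other components reaching the UV brane. We do not compute this potential, so $\theta$ and $m_h$ are inputs in this second model.

\subsection{The dual 4D picture}

The UV conditions are those of~\cite{CGW}, so the holographic interpretation is unchanged. A conformal sector has a global $SU(2)\times U(1)$, of which only $U(1)_Q$ is gauged by an elementary field. Its IR dynamics leaves the global symmetry unbroken. The $W$ is the lightest isotriplet created by the global current, and $h$ is an isosinglet bound state.

The group $SU(2)_h$ exists only below the compositeness scale, which is $1/z_{IR}$ in the first model and $1/z_0$ in the second. It is locked to the global $SU(2)$, as a magnetic gauge group is locked to flavor in Komargodski's description of vector mesons~\cite{Kom}. In terms of this hidden group the dynamics is a Higgs mechanism. In this respect we depart from~\cite{CGW}, where the bulk alone sets the Fermi constant. Section~\ref{secbound} shows that a perturbative bulk can supply at most 1\% of it.

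\section{Electroweak Precision Analysis}

We use the parameters $\hat S,\hat T,\hat W,\hat Y$ of~\cite{BPRS}. They are coefficients in the momentum expansion of the self-energies of the fields seen by the fermions, here $W=\psi(0)$ and $B=\psi(R)$. The self-energies are minus the minimum of (\ref{E}) at fixed $W$ and $B$, with $Q^2=-q^2$.

The static neutral profile is $W(1-x)+Bx$, with $x=r/R$. The Dirichlet Green function is $G=R\,x_<(1-x_>)$. Second-order perturbation theory in $Q^2$ gives the exact coefficients
\begin{align}
\hat T&=\frac{R_Y}R,&
\hat Y&=g'^2m_W^2\iint x\,G\,x'\,d\mu\,d\mu',\nonumber\\
\hat S&=g^2\int x(1-x)\,d\mu,&
\hat W&=g^2m_W^2\iint(1-x)\,G\,(1-x')\,d\mu\,d\mu' .
\label{obl}
\end{align}
Here $1/g^2$ and $1/g'^2$ are the $Q^2$ coefficients for $W^\pm$ and $B$, and $m_W\equiv gv/2$. With $t=g'/g$, the $Z$-pole data measure the combinations~\cite{BPRS}
\begin{equation}
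S=\frac{4\sin^2\theta_w}\alpha(\hat S-\hat W-\hat Y),\qquad
T=\frac1\alpha(\hat T-\hat W-t^2\hat Y).
\label{pole}
\end{equation}

\subsection{Custodial symmetry and the $\rho$ parameter}

Consider first the CGW limit $R_H=0$. We allow any warp factor, any brane kinetic terms, and minimally coupled lepton doublets with any profiles. Let $P_i(z)$ be the fraction of doublet $i$ on the IR side of $z$. We define $\rho$ as the ratio of the zero-momentum neutrino--neutrino and charged-current amplitudes, normalized to one in the SM.

At zero momentum the weights $d\mu$ drop out. By Gauss's law, the flux $p\,\partial_z\psi$ sourced by doublet $i$ is $P_i(z)$ times its charge. The charged-current amplitude is thus proportional to $\int P_1P_2\,dz/p_L$. A neutrino has $T_3=-Y=\frac12$. Its flux runs along $A^3$ to the UV brane and returns along $B$, which gives $\int P_1P_2\,(1/p_L+1/p_Y)\,dz$. The ratio $p_L/p_Y$ is constant, so
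\begin{equation}
\rho=1+\frac{g_{Y5}^2}{g_{L5}^2}.
\label{rho}
\end{equation}
The bulk $SU(2)$ makes isotriplet exchange symmetric, but it does not restrict isosinglet exchange.

The CGW mass formula reads $m_Z^2-m_W^2=2z_{IR}^{-2}/[\zeta_Qk(1+g_{L5}^2/g_{Y5}^2)]$. Their benchmark $\zeta_Qk\simeq1700$ then implies $g_{Y5}\simeq g_{L5}$, and hence $\rho\simeq2$. Other couplings do not help. Equation (\ref{e}) requires $\gamma_Y\ge e^2L$, so
\begin{equation}
\rho-1\ge\frac{e^2L}{\gamma_L}>0.02\qquad\text{for }\gamma_L\le16\pi^2,\ L\simeq35 .
\end{equation}
The fit in~\cite{CGW} did not detect this because it used only the light modes. A contact interaction between hypercharge currents does not affect the $Z$ pole. CGW did identify KK photon exchange as a possible further constraint.

CGW also rescale the light profiles on the IR brane by $\sqrt{1+\delta}$, with $\delta=10$--$100$, to model its thickness. We do not, because gauge invariance keeps the photon profile constant for any brane structure. Even with the rescaling, $\rho-1$ would fall only to about $1/(1+\delta)$.

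\subsection{A lower bound on the compositeness scale}
\label{secbound}

We now allow a general IR sector attached to the AdS bulk. It may contain any number of vector fields, or a further 5D slice, with non-negative two-derivative kinetic terms and mass terms. We require that it preserve $SU(2)\times U(1)$, and that the light fermions couple to $B(z_{IR})$ and to one triplet field $W$. For the model of Section~\ref{so5}, $z_{IR}$ is to be read as $z_0$ in this subsection.

The symmetry forbids mixing between triplet and singlet fields in the IR sector. It also makes the static energy vanish when all gauge fields of one kind are equal. Everything on the $SU(2)$ side of the UV brane therefore acts at $Q=0$ as one segment, of length $R_c=4/v^2$. Hence
\begin{equation}
\hat T=\frac{R_Y}{R}=x_0\,\frac{m_W^2R_Y}{g^2},\qquad x_0\equiv\frac{R_c}R=1-\hat T .
\label{Tgen}
\end{equation}

Let $x$ denote the static solution with $W=0$ and $B=1$. On the $U(1)$ segment it rises from $x_0$ to 1. The second-order shift of the minimum of $E_Q$ has the variational form
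\begin{equation}
\hat Y=g'^2m_W^2\,\max_\chi\frac{E_1(x,\chi)^2}{E_0(\chi)},
\label{var}
\end{equation}
where $E_1(x,\chi)$ is the bilinear kinetic form, and $\chi$ vanishes at $W$ and $B$.

Let $n=\log(z/z_{UV})/\gamma_Y$ be the bulk $U(1)$ weight between the UV brane and $z$. Since $dr=\gamma_Yz\,dz$ on this segment,
\begin{equation}
I\equiv\int_{R_c}^Rn^2\,dr=\frac{z_{IR}^2}{2\gamma_Y}\Big(L^2-L+\frac12\Big).
\end{equation}
We choose $\chi(r)=\int_r^Rn\,dr'$ on the $U(1)$ segment, and call its UV value $\chi_0$. We set $\chi=\chi_0x/x_0$ on the $SU(2)$ side, and $\chi=0$ on the singlet fields of the IR sector.

The $SU(2)$ side and the UV kinetic term contribute non-negatively to $E_1(x,\chi)$. Dropping them and integrating by parts gives
\begin{equation}
E_1(x,\chi)\ge x_0\int\chi\,dn=x_0I .
\end{equation}
The Cauchy--Schwarz inequality gives $\chi_0^2\le R_YI$, so
\begin{equation}
E_0(\chi)=I+\frac{\chi_0^2}{R_c}\le\frac I{x_0}.
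\end{equation}
Equation (\ref{var}) now yields $\hat Y\ge g'^2m_W^2x_0^3I$. On multiplying by (\ref{Tgen}) the coupling $\gamma_Y$ cancels, and
\begin{equation}
\boxed{\ \hat T\,\hat Y\ \ge\ \frac{t^2}4\,(1-\hat T)^4\,(m_Wz_{IR})^4\Big(L^2-L+\frac12\Big).\ }
\label{bound}
\end{equation}
The coefficient is optimal. In the model of Section~\ref{model}, take $c_Q=0$, $\gamma_L\to\infty$ and $z_{IR}$ small enough that $\xi,\hat T\to0$. The weight between the ends of the chain then reduces to $dn$, and (\ref{obl}) gives $\hat Y/(g'^2m_W^2I)\to1$.

The current fit with $U=0$ gives $S=0.01\pm0.07$ and $T=0.02\pm0.05$, with correlation $0.94$~\cite{Gfitter}. LHC Drell--Yan data give $\hat Y\lesssim2\times10^{-4}$~\cite{Strumia}, and $\hat W<3.1\times10^{-5}$ for non-negative $\hat W$~\cite{MRR}. With (\ref{pole}) these imply $\hat T\lesssim1.1\times10^{-3}$. Then (\ref{bound}) requires
\begin{equation}
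z_{IR}^{-1}\gtrsim11\ {\rm TeV}.
\end{equation}
By (\ref{v}), any bulk with $\gamma_L\le16\pi^2$ then has $\xi\le0.01$. The IR sector must supply the rest of the Fermi constant. This conclusion does not use the measured Higgs couplings.

\subsection{The $S$ parameter and benchmark points}

In the first model, for $\xi,\hat T\ll1$, we have $x\simeq1$ and $G\simeq R-r_>$ throughout the bulk. Let $\mu(r)$ be the weight in $(0,r]$. Integrating (\ref{obl}) by parts gives $\hat S=m_W^2\int\mu\,dr$ and $\hat Y=g'^2m_W^2\int\mu^2dr$. On the $SU(2)$ segment $\mu=\log(z_{IR}/z)/\gamma_L$, and on the $U(1)$ segment $\mu=C-\log(z_{IR}/z)/\gamma_Y$. With $\eta=g'^2C\le1$, the integrals give
\begin{align}
\hat T&=\frac{\gamma_Yv^2z_{IR}^2}8,\qquad \hat S=\frac\eta{t^2}\,\hat T,\qquad \hat W={\cal O}\big((\xi+\hat T)^2\hat Y\big),\nonumber\\
\hat Y&=\frac{\eta^2}{t^2}\,\hat T-m_W^2z_{IR}^2\left[\frac\eta2-\frac{g'^2}4\Big(\frac1{\gamma_L}+\frac1{\gamma_Y}\Big)\right].
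\end{align}

In the second model these terms scale as $z_0^2$, and the $SO(5)$ slice adds its own. Its static profile, with $y=z/z_{IR}$, gives
\begin{equation}
\hat S=\frac{g^2\sin^2\theta}{2\gamma_L}\int_0^1\frac{dy}y\,(2y^2-y^4)=\frac38m_W^2z_{IR}^2,
\end{equation}
in agreement with~\cite{ACP}. Each field that is Neumann at $z_{IR}$ contributes $\int\mu^2dr=z_{IR}^2/4\gamma$, with $\mu=\log(z_{IR}/z)/\gamma$. Thus $\hat W=m_W^2z_{IR}^2/4\ell$ and $\hat Y=m_W^2z_{IR}^2/4L$.

Table~\ref{tab} evaluates these formulas for $\alpha=1/128$ and $\sin^2\theta_w=0.231$. All three points lie inside the 68\% region of the $S$--$T$ fit, $\chi^2<2.3$, and satisfy the Drell--Yan limits. Their bulk loop parameter is at most about $0.1$. Point A is within a factor 2.3 of the lower bound on the scale.

\begin{table}[h]
\centering
\begin{tabular}{l|c|ccc}
\hline
 & CGW & A & B & C\\
\hline
$z_{IR}^{-1}$ (TeV) & 1.8 & 25 & 50 & 4\\
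$\gamma_L=\gamma_Y$ & 430 & 16 & 8.0 & 8.7\\
$(c_Q,c_Y)$ & $(8,\,0)$ & $(0,\,3.8)$ & $(0,\,0)$ & $(0,\,0)$\\
$10^4\,\hat T$ & 5000 & 1.9 & 0.24 & 0.00\\
$10^4\,\hat S$ & & 3.3 & 0.81 & 1.5\\
$10^4\,\hat Y$ & & 1.7 & 0.80 & 0.03\\
$10^4\,\hat W$ & & 0.00 & 0.00 & 0.05\\
$S$ & & 0.019 & 0.000 & 0.017\\
$T$ & & 0.018 & 0.000 & $-0.001$\\
$\chi^2(S,T)$ & & 0.2 & 0.6 & 2.2\\
$1-\kappa_V$ & no Higgs & $3\times10^{-4}$ & $4\times10^{-5}$ & $4\times10^{-3}$\\
\hline
\end{tabular}
\caption{Benchmark points. A and B belong to the model of Section~\ref{model}. C belongs to that of Section~\ref{so5}, with $f=2.7$ TeV and $z_0^{-1}=3\times10^{12}$ GeV. The first column is the benchmark of~\cite{CGW} at $\delta=0$. The SM has $\chi^2=0.6$.}
\label{tab}
\end{table}

\section{$WW$ Scattering}

\subsection{Form factors}

This section treats the model of Section~\ref{model} for any $\xi$, including the CGW value $\xi=1$. The isovector form factor of a brane doublet is $F=W/A(z_{UV})$, evaluated on the solution of (\ref{E}). Take $W=1$. The flux through the brane segment is $j=Q^2/g_0^2$, so $A(z_{IR})=1+jR_H$. The Wronskian with $zI_1(Qz)$ carries this to the UV brane and gives
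\begin{equation}
\frac1{F(Q^2)}=I_0(\omega)\Big(1+\frac{Q^2R_H}{g_0^2}\Big)+\frac{Q^2R_L}{g_0^2}\,\frac{2I_1(\omega)}\omega,\qquad\omega=Qz_{IR}.
\end{equation}
For $\omega\ll1$ this is $F\simeq m_W^2/(m_W^2+Q^2)$, the shape that CGW found from overlap integrals. Its pole is the propagator of the light vector itself. Inserting $F$ at a trilinear vertex would count that propagator twice. The vertices of the 5D action are local, and the amplitude is obtained by summing the exchanged states.

\subsection{The amplitude and unitarity}

For $s\gg m_W^2$ we use the equivalence theorem and neglect terms of order $g^2$ and $g'^2$. The profiles then vanish at $r=0$ and $r=R_c$, and a massless triplet $\pi^a$ remains. Orthogonality to the eaten modes spreads its norm uniformly in $r$. A fraction $1-\xi$ lies in $\Phi$, and a fraction $\xi$ lies in $A_z$.

The bulk has no vertex with only $A_z$ legs. Scalar interactions therefore give the linear sigma model amplitude $-(m_h^2/u^2)\,s/(s-m_h^2)$, multiplied by $(1-\xi)^2$. A KK vector with mass $M_n$ and normalized profile $\psi_n$ couples to $\epsilon^{abc}\pi^b\partial_\mu\pi^c$ with strength
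\begin{equation}
g_n=\frac{1-\xi}2\,\psi_n(z_{IR})+2\xi\int_0^1\psi_n\,y\,dy .
\label{gn}
\end{equation}
The first term comes from $|D\Phi|^2$ and the second from $F_{\mu z}^2$. In this subsection $s,t,u$ in the amplitude denote the Mandelstam variables. The coefficient of $\delta^{ab}\delta^{cd}$ in $\pi^a\pi^b\to\pi^c\pi^d$ is
\begin{align}
{\cal A}(s,t,u)&=-\frac{\kappa_V^2m_h^2}{v^2}\,\frac s{s-m_h^2}+(s-u)K(-t)+(s-t)K(-u),\nonumber\\
K(Q^2)&=\sum_n\frac{g_n^2}{M_n^2+Q^2}.
\label{amp}
\end{align}
Appendix A performs the sum. With $\Delta=\omega I_0(\omega)/2I_1(\omega)$,
\begin{equation}
\frac{v^2}4K=\frac{2\xi^2}{\omega^2}+\frac{\left[\frac12\xi(1-\xi)^2-4\xi^2/\omega^2\right]\left[\frac12(1-\xi)+4\xi(\Delta-1)/\omega^2\right]}{\xi+(1-\xi)\Delta}.
\label{K}
\end{equation}
In particular $K(0)=(1-\kappa_V^2)/3v^2$, and the first pole satisfies $2.40\le M_1z_{IR}\le3.84$. As a check, (\ref{amp}) reduces to the low-energy theorem ${\cal A}=s/v^2$ for $s\ll m_h^2$. There is no $s^2/m_W^4$ term.

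The vector part of the isospin-0 amplitude is $2(s-u)K(-t)+2(s-t)K(-u)$. Its $S$ wave is
\begin{equation}
a_0^0=\frac1{8\pi s}\int_0^s(2s-Q^2)\,K(Q^2)\,dQ^2 .
\end{equation}
Since $K(0)/(1+Q^2/M_1^2)\le K(Q^2)\le K(0)$,
\begin{equation}
\frac{(1-\kappa_V^2)\,s}{16\pi v^2\,(1+s/M_1^2)}\ \le\ a_0^0\ \le\ \frac{(1-\kappa_V^2)\,s}{16\pi v^2}.
\end{equation}
At the CGW benchmark, $\kappa_V=0$ and $M_1=6.9$ TeV. The limit $a_0^0=\frac12$ is then reached between 1.23 and 1.26 TeV. This is above their conservative estimate of 300 GeV, but it shows that form factors provide no unitarization.

For small $\xi$ we can bound every elastic partial wave. The $t$- and $u$-channel terms are each non-negative, and $|P_J|\le1$. They therefore contribute at most $a_0^0$ to any isospin-0 wave, and at most $a_0^0/2$ to any wave of isospin 1 or 2. The $s$-channel vectors add $sK(-s)/48\pi$, to the isospin-1 $P$ wave only.

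Take $\gamma_L\le16$ and $\sqrt s\le1.8/z_{IR}$. Then $sK(0)\le\gamma_Lsz_{IR}^2/8\le6.5$ and $K(-s)\le2.3\,K(0)$. The vector contribution is below $0.39$ for isospin 0 and below $0.30$ otherwise. The Higgs term adds about $0.01$ in magnitude for $s\gg m_h^2$. Elastic longitudinal scattering thus respects tree-level unitarity to at least 45 TeV at point A and 90 TeV at point B.

\section{Collider Constraints and Signatures}

ATLAS finds $\kappa_V=1.002^{+0.027}_{-0.026}$ and $\kappa_F=0.945^{+0.043}_{-0.041}$~\cite{ATLAS}. At points A and B both couplings differ from one by less than $10^{-3}$, so these points fit the Higgs data as well as the SM does. Point C has $\kappa_V=0.996$.

The characteristic signal of the first model is in the isosinglet channel. It has $\hat T>0$, $\hat Y>0$, $\hat W\simeq0$ and $t^2\hat S^2\simeq\hat T\hat Y$. High-mass dilepton production is therefore modified, while the lepton--neutrino tail is not. By (\ref{bound}), a lower compositeness scale cannot be hidden at tree level by changing the IR sector within our class.

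When $c_Y$ is comparable to $C$, these two weights oscillate against each other across $R_Y$. This gives a relatively light neutral vector, with
\begin{equation}
M_{Z'}^2\simeq\frac1{R_Y}\Big(\frac1C+\frac1{c_Y}\Big)=\frac{2g'^2}{\eta(1-\eta)\gamma_Yz_{IR}^2}.
\end{equation}
It couples to fermion hypercharge with strength $g'\sqrt{\eta/(1-\eta)}$. At point A its mass is 6.3 TeV and its coupling is close to $g'$. For comparison, the dilepton limit on the more strongly coupled sequential $Z'$ is 5.1 TeV~\cite{dilepton}. Point B has no such state. At point C the first KK vectors lie near 10 TeV, and the signatures are those of an ordinary composite Higgs model.

\section{Conclusion}

Emergent EWSB can be realized with a weakly coupled bulk, a Higgs boson with SM-like couplings, and agreement with electroweak data on and off the $Z$ pole. The original model cannot achieve this, because isosinglet exchange gives (\ref{rho}). The same exchange leads to the optimal bound (\ref{bound}). A symmetric structure on the IR brane allows the bound to be met at weak coupling, and it keeps $WW$ scattering perturbative to tens of TeV.

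The results have limits. They hold at tree level, and we have not studied flavor, colored KK states, the radion or inelastic channels. In the first model the ratio $uz_{IR}\ll1$ is tuned. The second model protects the Higgs mass as in other composite Higgs models, but we have not shown that a specific top sector yields the benchmark $\theta$ and $m_h$. That calculation, and an explicit four-dimensional gauge theory behind either model, remain open.

\appendix
\section{Evaluation of the Kaluza--Klein Sum}

The function $\psi=\sum_ng_n\psi_n/(M_n^2+Q^2)$ solves the field equation with the source defined by (\ref{gn}):
\begin{equation}
-(p_L\psi')'+Q^2p_L\psi=\frac{2\xi z}{z_{IR}^2},\qquad
\Big[p_L\psi'+\frac\psi{R_H}\Big]_{z_{IR}}=\frac{1-\xi}2,\qquad\psi(z_{UV})=0 .
\end{equation}
Using $\gamma_Lz_{IR}^2=2\xi R_c$, the bulk equation and the UV condition give
\begin{equation}
\psi=c_1y^2+c_2\,\frac{y\,I_1(\omega y)}{I_1(\omega)},\qquad c_1=\frac{4\xi^2R_c}{\omega^2}.
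\end{equation}
With $R_H=(1-\xi)R_c$, the IR condition becomes
\begin{equation}
c_1+c_2\left[\xi+(1-\xi)\Delta\right]=\tfrac12\xi(1-\xi)^2R_c .
\end{equation}
We obtain $K$ by inserting $\psi$ in the right side of (\ref{gn}). The identities $\int_0^1y^2I_1(\omega y)\,dy=I_2(\omega)/\omega$ and $I_2/\omega I_1=2(\Delta-1)/\omega^2$ give
\begin{equation}
K=\frac{c_1}2+c_2\left[\frac{1-\xi}2+\frac{4\xi(\Delta-1)}{\omega^2}\right],
\end{equation}
which is (\ref{K}).

Expanding $\Delta=1+\omega^2/8-\omega^4/192+\dots$, the $1/\omega^2$ terms cancel and
\begin{equation}
K(0)=\frac{R_c}{12}\left[\xi^3+3\xi(1-\xi)\right]=\frac{1-(1-\xi)^3}{3v^2}.
\end{equation}
For timelike momentum $Q^2=-M^2$ we have $\Delta=Mz_{IR}J_0/2J_1$. This is positive below the first zero of $J_0$ and tends to $-\infty$ at the first zero of $J_1$. The first pole of $K$ lies between these zeros, and reaches the second at $\xi=1$.

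\section{A Bound Without Holography}

Consider any composite sector with global $SU(2)\times U(1)$ and an elementary photon. Assume that the isosinglet contact interaction of the lepton doublets comes from spin-1 states with masses $M_n$ and family-universal couplings $h_n$ to hypercharge. Let $f_nM_n^2$ be their overlaps with the global $U(1)$ current. The $\rho$ parameter, the isosinglet form factor, and the isosinglet part of $-d(1/e^2)/d\log Q^2$ are
\begin{gather}
\rho-1=\frac{v^2}4\sum_n\frac{h_n^2}{M_n^2},\qquad
F_Y=1-\sum_n\frac{h_nf_nQ^2}{M_n^2+Q^2},\nonumber\\
D=\sum_n\frac{f_n^2M_n^2Q^2}{(M_n^2+Q^2)^2}.
\end{gather}
Apply the Cauchy--Schwarz inequality to the sequences $h_n/M_n$ and $f_nM_nQ^2/(M_n^2+Q^2)$. For every $Q$ this gives
\begin{equation}
\rho-1\ \ge\ \frac{v^2\,[1-F_Y(Q^2)]^2}{4Q^2D(Q^2)},
\label{general}
\end{equation}
with equality for a single state.

Define a compositeness scale by $F_Y(\Lambda^2)=\frac12$. Suppose that $D$ does not decrease above $\Lambda$ and that the photon has no Landau pole below $k$. Then $1/e^2\ge2D(\Lambda^2)\log(k/\Lambda)$, and
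\begin{equation}
\rho-1\ \ge\ \frac{e^2v^2}{8\Lambda^2}\log\frac k\Lambda .
\end{equation}
Under these assumptions, $\rho-1\le1.1\times10^{-3}$ requires $\Lambda\gtrsim4.7$ TeV, whether or not the theory has a gravity dual.

\end{document}
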